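\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Positivity of the density of states]{Positivity of the density of states for quasi-periodic potentials and the Square Almost Mathieu Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a one-frequency Schr\"odinger operator with an absolutely continuous sampling function and any irrational frequency, we prove that the density of states is positive almost everywhere on the spectrum. Hence a spectrum of positive measure cannot coexist with a singular density of states measure, as it does in the continuous examples of Avila, Damanik and Zhang. We show that this fails for every modulus of continuity weaker than Lipschitz. In two dimensions it fails even for the cosine potential: for a dense set of pairs of frequencies, the spectrum of the critical almost Mathieu operator on $\Z^2$ is the closure of its interior, while its density of states measure is zero-dimensional.
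\end{abstract}

\maketitle

\section{Introduction}

\subsection{The spectrum and the density of states}

The Lebesgue measure of the spectrum \cite{AvK, AMS, JK, JM, L} and the regularity of the density of states \cite{ADZ, DS, GS} are two of the classical topics in the theory of quasi-periodic operators. This paper is about the relation between them.

Let $\T = \R/\Z$, let $v : \T \to \R$ be continuous, and consider in $\ell^2(\Z)$ the operators
$$
[H_{\alpha,\theta}\psi](n) = \psi(n+1) + \psi(n-1) + v(\theta + n\alpha)\psi(n).
$$
Write $\mu_\theta$ for the spectral measure of $H_{\alpha,\theta}$ and $\delta_0$. The {\it density of states measure} is $\nu = \int_\T \mu_\theta \, d\theta$, and we put $\mathcal N(E) = \nu((-\infty,E])$. For irrational $\alpha$, all the operators $H_{\alpha,\theta}$ have the same spectrum $\Sigma = \operatorname{supp} \nu$. The {\it Lyapunov exponent} is
$$
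L(E) = \inf_{n \ge 1} \frac1n \int_\T \log \|M_n(\theta)\| \, d\theta,
$$
where
$$
M_n(\theta) = M(\theta + (n-1)\alpha) \cdots M(\theta), \qquad M(\theta) = \begin{pmatrix} E - v(\theta) & -1 \\ 1 & 0 \end{pmatrix}.
$$

If $\Leb(\Sigma) = 0$, then $\nu$ is singular. Avila, Damanik and Zhang \cite{ADZ} discovered that the converse is false: there are continuous $v$ for which $\Sigma$ contains an interval and $\nu$ is singular. Their result leaves open how regular such a sampling function can be. More generally, one may ask when $\nu$ charges every subset of $\Sigma$ that has positive Lebesgue measure.

Where the Lyapunov exponent vanishes, the answer is given by an inequality of Deift and Simon \cite{DS}, valid for all bounded ergodic potentials:
\begin{equation}\label{e.ds}
\mathcal N'(E) \ge \frac1{2\pi} \quad \text{for Lebesgue almost every $E$ with } L(E) = 0.
\end{equation}
So the question concerns the set $\Sigma_+ = \{E \in \Sigma : L(E) > 0\}$. For analytic $v$ and almost every $\alpha$, Goldstein and Schlag \cite{GS} proved that $\nu$ is absolutely continuous in the regime of positive exponents; see \cite{Sup} for recent work on Diophantine frequencies. Absolute continuity rules out a singular $\nu$, but it is the opposite of the comparison we are asking for, and its proofs depend on analyticity. Our first result is a counterpart of \eqref{e.ds} on $\Sigma_+$ that needs neither smoothness nor an arithmetic condition.

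\begin{theorem}\label{t.lower}
Let $\alpha$ be irrational and let $v$ be absolutely continuous. Then
\begin{equation}\label{e.main}
\Leb(B) \le \int_\T |v'(\theta)| \, \mu_\theta(B) \, d\theta \quad \text{for every Borel set } B \subset \Sigma_+.
\end{equation}
If $v$ is Lipschitz, the right-hand side may be multiplied by $\frac12$.
\end{theorem}

\begin{coro}\label{c.lower}
Let $\alpha$ be irrational and let $v$ be absolutely continuous.
\begin{itemize}
\item[{\rm (a)}] We have $\mathcal N'(E) > 0$ for Lebesgue almost every $E \in \Sigma$. In particular, $\nu$ is singular if and only if $\Leb(\Sigma) = 0$.
\item[{\rm (b)}] If $v$ is Lipschitz, then $\mathcal N'(E) \ge \min\{\frac1{2\pi}, \frac2{\Lip v}\}$ for Lebesgue almost every $E \in \Sigma$.
\item[{\rm (c)}] The measure of $\Sigma_+$ does not exceed the total variation of $v$.
\end{itemize}
\end{coro}

\begin{remark}
The factor $\frac12$ is optimal. For $v(\theta) = 2\lambda\cos 2\pi\theta$ with $\lambda > 1$, one has $\Sigma_+ = \Sigma$ and $\Leb(\Sigma) = 4\lambda - 4$ (see \cite{JK}), while $\frac12 \int |v'| = 4\lambda$.
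\end{remark}

The regularity assumption is also optimal. No modulus of continuity weaker than Lipschitz is sufficient, even together with bounded variation.

\begin{theorem}\label{t.rough}
Let $\omega$ be a positive function with $\omega(t)/t \to \infty$ as $t \to 0$. There are an irrational $\alpha$ and a continuous $v$ of bounded variation such that $|v(x) - v(y)| \le \omega(|x-y|)$ whenever $|x-y| > 0$ is small enough, $\Leb(\Sigma) > 0$, and $\nu$ is singular.
\end{theorem}

For instance, $v$ can be H\"older continuous with every exponent less than one. Theorem~\ref{t.lower} is proved in Section~\ref{s.lower} and Theorem~\ref{t.rough} in Section~\ref{s.rough}.

\subsection{The Square Almost Mathieu Operator}

In two dimensions no amount of regularity leads to the conclusion of Corollary~\ref{c.lower}. Consider in $\ell^2(\Z^2)$ the operator
\begin{multline*}
[H^{(2)}\psi](m,n) = \psi(m+1,n) + \psi(m-1,n) + \psi(m,n+1) + \psi(m,n-1) \\
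+ \big( 2\cos 2\pi(\theta_1 + m\alpha) + 2\cos 2\pi(\theta_2 + n\beta) \big) \psi(m,n)
\end{multline*}
with irrational $\alpha$ and $\beta$. By separation of variables, its spectrum is $\Sigma_\alpha + \Sigma_\beta$ and its density of states measure is $\nu_\alpha * \nu_\beta$. Here $\Sigma_\alpha$ and $\nu_\alpha$ belong to the critical almost Mathieu operator, that is, to $v(\theta) = 2\cos 2\pi\theta$.

Each $\Sigma_\alpha$ is a Cantor set of measure zero \cite{AvK, L}. Helffer, Liu, Qu and Zhou \cite{HLQZ} found frequencies for which the sum is again a Cantor set of measure zero. Intervals were obtained by Takase \cite{Ta} for small couplings, where the summands have positive measure. Gorodetski, Luna and Wood \cite{GLW} raise the question whether the sum can contain an interval at the critical coupling. They formulate it for $\alpha = \beta$, a case that we do not treat. If the two frequencies may differ, the answer is yes.

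\begin{theorem}\label{t.amo}
There is a dense set of pairs of irrational numbers $(\alpha,\beta)$ such that $\Sigma_\alpha + \Sigma_\beta$ is the closure of its interior, while $\nu_\alpha * \nu_\beta$ gives full measure to a set of Hausdorff dimension zero.
\end{theorem}

Damanik and Gorodetski \cite{DG} obtained spectrum of positive measure together with a singular density of states measure for the Square Fibonacci Hamiltonian, whose sampling function is discontinuous. They remark that this should be atypical among quasi-periodic operators. To our knowledge, Theorem~\ref{t.amo} gives the first example with an analytic sampling function. It is proved in Section~\ref{s.amo}. The table collects the answers.

\begin{center}
\medskip
{\small
\begin{tabular}{|c|l|l|}
\hline
Lattice & Sampling function & Can $\nu$ be singular with $\Leb(\Sigma) > 0$? \\
\hline
$\Z$ & continuous & Yes \cite{ADZ} \\
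$\Z$ & any modulus weaker than Lipschitz & Yes, Theorem~\ref{t.rough} \\
$\Z$ & Lipschitz, or absolutely continuous & No, Corollary~\ref{c.lower} \\
\hline
$\Z^2$ & Fibonacci step functions & Yes \cite{DG} \\
$\Z^2$ & trigonometric polynomial & Yes, Theorem~\ref{t.amo} \\
\hline
\end{tabular}
}
\medskip
\end{center}

\section{A Lower Bound for the Density of States}\label{s.lower}

Throughout this section $\alpha$ is irrational, $v$ is absolutely continuous, $\alpha_k = p_k/q_k$ are the convergents of $\alpha$, and $N = q_k$. Recall that $|\alpha - \alpha_k| < N^{-2}$ and
\begin{equation}\label{e.sep}
\dist(j\alpha, \Z) > \frac1{2N} \quad \text{for } 0 < |j| < N.
\end{equation}
We will show that almost every $E \in \Sigma_+$ is an eigenvalue of a box of length $N$ for at least $(1 - o(1))N$ phases, and compare this with the variation of the eigenvalues as functions of the phase.

\subsection{Approximate Eigenfunctions}

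The first lemma adapts an argument used by Jitomirskaya and Krasovsky \cite{JK} for analytic $v$ and by Jitomirskaya and Mavi \cite{JM} for H\"older $v$. The maximal function of $v'$ takes the place of a modulus of continuity.

\begin{lemma}\label{l.quasi}
Let $E \in \Sigma_+$ and $0 < \varepsilon < \frac12$. For every sufficiently large $k$ there are $\theta \in \T$ and a unit vector $\psi$ supported in $[1, \varepsilon N]$ with $\|(H_{\alpha,\theta} - E)\psi\| \le N^{-3}$.
\end{lemma}

\begin{proof}
Put $L = L(E)$, $\eta = L/100$ and $n = \lceil 10 L^{-1} \log N \rceil$. By unique ergodicity \cite{F}, there is $C$ such that
\begin{equation}\label{e.furman}
\|M_m(\theta)\| \le C e^{(L+\eta)m} \quad \text{for all } m \ge 0 \text{ and } \theta \in \T.
\end{equation}
Let $v^*(\theta) = \sup_{s \ne 0} |v(\theta+s) - v(\theta)|/|s|$. The Hardy--Littlewood inequality for $v'$ gives $\Leb\{v^* > t\} = O(1/t)$. Let $G$ be the set of $\theta$ for which
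$$
\|M_{2n}(\theta)\| \ge e^{2(L-\eta)n} \quad \text{and} \quad v^*(\theta + j\alpha) \le n^2 \ \text{ for } 0 \le j < 2n.
$$
By the subadditive ergodic theorem and the bound on $v^*$, we have $\Leb(G) \to 1$ as $k \to \infty$. If $\theta \in G$ and $|\theta' - \theta| \le 1/N$, then telescoping and \eqref{e.furman} give
$$
\|M_{2n}(\theta') - M_{2n}(\theta)\| \le 2C^2 n^3 N^{-1} e^{2(L+\eta)n}.
$$
Since $e^{4\eta n} = O(N^{2/5})$, it follows for large $k$ that
\begin{equation}\label{e.large}
\|M_{2n}(\theta')\| \ge \tfrac12 e^{2(L-\eta)n}.
\end{equation}

As $E \in \Sigma$, there are a phase $\theta_0$ and a nonzero bounded solution of $H_{\alpha,\theta_0} u = Eu$; see \cite{J}. After a translation and a normalization, $\|u\|_\infty = 1$ and $|u(0)| \ge \frac12$. Write $U(m) = (u(m), u(m-1))$. By \eqref{e.sep}, the $\frac1{4N}$-neighborhood of $\{\theta_0 + j\alpha : 1 \le j \le \varepsilon N/3\}$ has measure at least $\varepsilon/7$, so it meets $G$. Hence \eqref{e.large} holds with $\theta' = \theta_0 + j\alpha$ for one of these $j$.

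For $A, B \in \mathrm{SL}(2,\R)$ and $w \in \R^2$ we have
$$
\|AB\| \, |w| \le \|B\| \, |Aw| + \|A\| \, |B^{-1}w|.
$$
Indeed, if $w, w^\perp$ is an orthonormal basis, then $AB = (Aw)(B^T w)^T + (Aw^\perp)(B^T w^\perp)^T$ and $|B^T w^\perp| = |B^{-1}w|$. Take $B = M_n(\theta')$, $A = M_n(\theta' + n\alpha)$ and $w = U(j+n)$, so that $B^{-1}w = U(j)$ and $Aw = U(j+2n)$. With $m_+ = j+n$, we obtain from \eqref{e.furman} and \eqref{e.large} that
$$
|U(m_+)| \le 4\sqrt2 \, C e^{-(L-3\eta)n} \le N^{-9}.
$$
The same argument with $-\varepsilon N/3 - 2n \le j \le -2n$ gives $m_- = j + n < 0$ with $|U(m_-)| \le N^{-9}$. Moreover, $m_+ - m_- \le \varepsilon N$ for large $k$. The restriction $\psi$ of $u$ to $[m_-, m_+ - 1]$ satisfies $\|\psi\| \ge \frac12$ and $\|(H_{\alpha,\theta_0} - E)\psi\| \le 2N^{-9}$. It remains to normalize and translate it.
\end{proof}

\subsection{Proof of Theorem~\ref{t.lower}}

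Denote the right-hand side of \eqref{e.main} by $\tilde\nu(B)$. This defines a finite measure on $\R$. We use two families of Hermitian $N \times N$ matrices $Q_\theta$:
\begin{itemize}
\item[(D)] the restriction of $H_{\alpha,\theta}$ to $[1,N]$;
\item[(P)] the operator $H_{\alpha_k,\theta}$ acting on sequences with $\psi(m+N) = i\psi(m)$.
\end{itemize}
In both cases the eigenvalues $\lambda_1(\theta) < \dots < \lambda_N(\theta)$ are simple. In case (P) they are the zeros of the discriminant of $H_{\alpha_k,\theta}$, and hence are $\frac1N$-periodic in $\theta$. Let $n_k(E)$ be the number of $\theta \in \T$ for which $E$ is an eigenvalue of $Q_\theta$.

\begin{lemma}\label{l.count}
In both cases, $\limsup_{k \to \infty} \frac1N \int_B n_k(E) \, dE \le \tilde\nu(B)$ for every compact set $B$.
\end{lemma}

\begin{proof}
Let $\gamma = \alpha$ in case (D) and $\gamma = \alpha_k$ in case (P). Each $\lambda_j$ is absolutely continuous, and $\lambda_j'(\theta) = \sum_m v'(\theta + m\gamma) |\varphi_j(m)|^2$ almost everywhere, where $\varphi_j$ is the normalized eigenvector. The change of variables formula gives
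$$
\int_B n_k \, dE = \sum_{j=1}^N \int_\T \chi_B(\lambda_j) |\lambda_j'| \, d\theta \le \sum_{m=1}^N \int_\T |v'(\theta + m\gamma)| \, \langle \delta_m, \chi_B(Q_\theta) \delta_m \rangle \, d\theta.
$$
Let $P$ be a polynomial with $P \ge \chi_B$ on $[-2 - \|v\|_\infty, 2 + \|v\|_\infty]$. If $\deg P < m \le N - \deg P$, then
$$
\langle \delta_m, \chi_B(Q_\theta) \delta_m \rangle \le \langle \delta_m, P(Q_\theta) \delta_m \rangle = \langle \delta_0, P(H_{\gamma, \theta + m\gamma}) \delta_0 \rangle.
$$
Each of the remaining $2\deg P$ terms of the sum is at most $\|v'\|_1$. Since $\langle \delta_0, P(H_{\gamma,\theta}) \delta_0 \rangle$ is continuous in $(\gamma,\theta)$, the upper limit is at most $\int P \, d\tilde\nu$. The infimum of these integrals over $P$ is $\tilde\nu(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}.]
By inner regularity we may assume that $B$ is compact.

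Consider case (D). Divide $\T$ into $2N$ arcs $J$ of equal length. Let $Z_k$ be the set of energies within distance $N^{-3}$ of an endpoint of one of the $2N^2$ intervals $\lambda_j(J)$. Then $\Leb(Z_k) \le 8/q_k$, which is summable. So almost every $E \in B$ belongs to only finitely many $Z_k$.

Fix such an $E$ and a small $\varepsilon > 0$. For large $k$, take $\theta$ and $\psi$ from Lemma~\ref{l.quasi}. For $0 \le m \le (1-\varepsilon)N$, the vector $\psi(\cdot - m)$ is supported in $[1,N]$, and it shows that $Q_{\theta - m\alpha}$ has an eigenvalue within $N^{-3}$ of $E$. By \eqref{e.sep}, the phases $\theta - m\alpha$ lie in different arcs. Since $E \notin Z_k$, each of these arcs contains a phase at which $E$ is an exact eigenvalue. Thus $n_k(E) \ge (1-\varepsilon)N$. We conclude that $\liminf n_k/N \ge 1$ almost everywhere on $B$, and \eqref{e.main} follows from Fatou's lemma and Lemma~\ref{l.count}.

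Now let $v$ be Lipschitz and consider case (P). On $[1, \varepsilon N]$, the potentials of $H_{\alpha,\theta}$ and $H_{\alpha_k,\theta}$ differ by at most $\varepsilon \Lip(v)/N$. By Lemma~\ref{l.quasi}, every $E \in B$ therefore lies, for all large $k$, within distance $N^{-3} + \varepsilon \Lip(v)/N$ of the set $R_k = \bigcup_j \lambda_j(\T)$. This set is a union of $N$ intervals, so Fatou's lemma gives
$$
\Leb(B) \le \liminf_{k \to \infty} \Leb(B \cap R_k) + 2\varepsilon \Lip(v).
$$
A continuous $\frac1N$-periodic function on $\T$ takes every value in the interior of its range at least $2N$ times. Hence $\Leb(B \cap R_k) \le \frac1{2N} \int_B n_k \, dE$. Apply Lemma~\ref{l.count} and let $\varepsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.lower}.]
If $\nu(B) = 0$, then $\mu_\theta(B) = 0$ for almost every $\theta$, and so $\tilde\nu(B) = 0$. Thus the restriction of Lebesgue measure to $\Sigma_+$ is absolutely continuous with respect to $\nu$, which means that $\mathcal N' > 0$ almost everywhere on $\Sigma_+$. For Lipschitz $v$, this restriction is bounded by $\frac12 \Lip(v) \, \nu$. Together with \eqref{e.ds}, these facts give (a) and (b). For (c), take $B = \Sigma_+$ in \eqref{e.main}.
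\end{proof}

\section{Sampling Functions That Are Almost Lipschitz}\label{s.rough}

\subsection{Frequencies Close to a Rational Number}

For continuous $v$ and arbitrary $\alpha$, put
$$
S(\alpha,v) = \bigcup_{\theta \in \T} \sigma(H_{\alpha,\theta}), \qquad S_-(\alpha,v) = \bigcap_{\theta \in \T} \sigma(H_{\alpha,\theta}),
$$
and write $\nu_{\alpha,v}$ for the density of states measure. For $v \in C^1$, the Hausdorff distance satisfies
\begin{equation}\label{e.ams}
\dist_\mathrm{H}(S(\alpha,v), S(\alpha',v)) \le C_v |\alpha - \alpha'|^{1/2};
\end{equation}
see \cite{AMS}. By uniform approximation, $S(\alpha,v)$ is continuous in $(\alpha,v) \in \R \times C(\T)$. The moments of $\nu_{\alpha,v}$ are continuous too, so $\nu_{\alpha,v}(U)$ is lower semicontinuous for every open set $U$.

Let $\alpha = p/q$ be a reduced fraction. Then $\sigma(H_{\alpha,\theta})$ consists of $q$ bands that depend continuously on $\theta$, and $S(\alpha,v)$ is a union of at most $q$ intervals. We call $\alpha' = p'/q'$ a {\it neighbor} of $\alpha$ if $q' > 0$ and $p'q - pq' = 1$. The denominators of the neighbors form an arithmetic progression with difference $q$, and
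$$
\delta := \alpha' - \alpha = \frac1{qq'}.
$$
A sequence of successive neighbors $p_k/q_k$ with $q_{k+1} \ge 6q_k$ has an irrational limit, because the limit differs from each $p_k/q_k$ by a positive amount less than $q_k^{-2}$.

We will use the following form of the Combes--Thomas estimate. Suppose that
\begin{equation}\label{e.gap}
\dist(E_1, \sigma(H_{\alpha,\theta_1})) \ge 3r \quad \text{and} \quad |E - E_1| \le r.
\end{equation}
Let $u$ be a solution of $u(n+1) + u(n-1) + W(n)u(n) = Eu(n)$ with $\|u\|_\infty \le 1$. Then
\begin{equation}\label{e.ct}
\max_{|n-x| \le m} |W(n) - v(\theta_1 + n\alpha)| \le r \quad \Longrightarrow \quad |u(x)| \le Ce^{-cm},
\end{equation}
where $C, c > 0$ depend only on $r$. To see this, replace $W(n)$ by $v(\theta_1 + n\alpha)$ outside the window $|n-x| \le m$. The resulting operator $H'$ has no spectrum in $(E-r, E+r)$, so its Green function decays exponentially. Moreover, $H' - E$ maps the restriction of $u$ to the window to a vector supported on the four boundary sites, with entries bounded by one.

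For the almost Mathieu operator, estimates like the next one go back to Last and Shamis \cite{LS}.

\begin{lemma}\label{l.thin}
Let $\alpha = p/q$ and let $K$ be a compact set disjoint from $S_-(\alpha,v)$. There is $c > 0$ such that for every neighbor $\alpha'$ with $q'$ sufficiently large and every $\theta$,
$$
\Leb(\sigma(H_{\alpha',\theta}) \cap K) \le e^{-cq'}.
$$
\end{lemma}

\begin{proof}
By compactness we may assume that $K = [E_1 - r, E_1 + r]$, with $E_1$, $\theta_1$ and $r$ as in \eqref{e.gap}. Choose $\rho > 0$ such that $v$ varies by at most $r$ on arcs of length $2\rho$, and an integer $x$ with $\dist(\theta + x\delta - \theta_1, \Z) \le \delta$. For large $q'$, the potential $v(\theta + n\alpha') = v(\theta + n\delta + n\alpha)$ is within $r$ of $v(\theta_1 + n\alpha)$ whenever $|n-x| \le \rho/\delta$.

Each band of $H_{\alpha',\theta}$ is parameterized monotonically by the quasi-momentum $\kappa \in [0,\pi]$. For $0 < \kappa < \pi$, let $u$ be the corresponding solution with $u(n+q') = e^{i\kappa}u(n)$, normalized in $\ell^2$ over a period. First order perturbation theory gives
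$$
\Big| \frac{dE}{d\kappa} \Big| = 2 \big| \operatorname{Im}\big( \overline{u(x)} u(x+1) \big) \big|.
$$
If $E \in K$, this is at most $Ce^{-c\rho/\delta}$ by \eqref{e.ct}. Integrate over $\kappa$ and sum over the $q'$ bands.
\end{proof}

For rational $\alpha$, let $X(\alpha,v)$ be the set of energies $E$ for which there are phases $\theta_1, \theta_2$ such that $E \notin \sigma(H_{\alpha,\theta_1}) \cup \sigma(H_{\alpha,\theta_2})$ and these two operators have different numbers of bands below $E$. This is an open subset of $S(\alpha,v)$. We show that almost none of its measure is lost on passing to a neighbor. The spectral flow argument in the proof is the one behind Thouless' quantized pump \cite{Th}.

\begin{lemma}\label{l.persist}
Let $\alpha = p/q$ and suppose that $S_-(\alpha,v) = \emptyset$. Then, along the neighbors of $\alpha$,
$$
\liminf_{q' \to \infty} \Leb(X(\alpha',v)) \ge \Leb(X(\alpha,v)).
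$$
\end{lemma}

\begin{proof}
We first compare $X(\alpha',v)$ with $S(\alpha',v)$. For $1 \le j \le q'$, let $\theta_j^-$ minimize the left endpoint of the $j$-th band of $H_{\alpha',\theta}$, and let $\theta_j^+$ maximize its right endpoint. Suppose that $E$ lies in the $j$-th band for some phase, but in neither of the sets $\sigma(H_{\alpha',\theta_j^\pm})$. Then the $j$-th band is below $E$ at $\theta_j^-$ and above $E$ at $\theta_j^+$, so $E \in X(\alpha',v)$. By Lemma~\ref{l.thin},
$$
\Leb(S(\alpha',v) \setminus X(\alpha',v)) \le 2q' e^{-cq'} \to 0.
$$
It is therefore enough to show that every $E_1 \in X(\alpha,v)$ has a neighborhood $K$ with $\Leb(K \setminus S(\alpha',v)) \to 0$.

Let $\theta_1 < \theta_2$ be real representatives of the two phases associated with $E_1$, and let $k_1 \ne k_2$ be the numbers of bands below $E_1$. Choose $r > 0$ such that both spectra are at distance at least $3r$ from $E_1$, and fix $E \in K = [E_1 - r, E_1 + r]$. Put $\phi(t) = \min\{\max\{t, \theta_1\}, \theta_2\}$. For $s \in \R$, let $\tilde H_s$ be the Schr\"odinger operator with potential
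$$
W_s(n) = v(\phi(s + n\delta) + n\alpha).
$$
Its essential spectrum is $\sigma(H_{\alpha,\theta_1}) \cup \sigma(H_{\alpha,\theta_2})$, and $W_{s + q\delta}(n) = W_s(n+q)$.

We claim that $E$ is an eigenvalue of $\tilde H_s$ for some $s$. Otherwise $E$ lies in all the resolvent sets. For $0 \le s \le q\delta$, the differences $W_s - W_0$ are supported in a fixed finite set. By the Riesz formula, the projections $P_s = \chi_{(-\infty,E)}(\tilde H_s)$ are then such that $P_s - P_0$ is trace class and continuous in trace norm. The trace of a trace class difference of two projections is an integer \cite{ASS}, so $\tr(P_{q\delta} - P_0) = 0$. On the other hand,
$$
\tr(P_{q\delta} - P_0) = \sum_{n \in \Z} \big( P_0(n+q, n+q) - P_0(n,n) \big) = k_2 - k_1.
$$
Indeed, the sum telescopes. The translates of $\tilde H_0$ by multiples of $q$ converge strongly to $H_{\alpha,\theta_1}$ in one direction and to $H_{\alpha,\theta_2}$ in the other, so the sum of $q$ consecutive diagonal entries of $P_0$ tends to $k_1$ at $-\infty$ and to $k_2$ at $+\infty$. This contradiction proves the claim.

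Let $u$ be a normalized eigenvector of $\tilde H_s$ with eigenvalue $E$. On the set $\Lambda = \{n : \theta_1 \le s + n\delta \le \theta_2\}$ we have $W_s(n) = v(s + n\alpha')$. With $\rho$ as in the previous proof, $W_s(n)$ is within $r$ of $v(\theta_1 + n\alpha)$ on the half-line $s + n\delta \le \theta_1 + \rho$, and within $r$ of $v(\theta_2 + n\alpha)$ on the half-line $s + n\delta \ge \theta_2 - \rho$. So \eqref{e.ct} yields
$$
\|(H_{\alpha',s} - E)u\| \le 2\|v\|_\infty \|u \chi_{\Z \setminus \Lambda}\| \le C' e^{-c'q'},
$$
with constants independent of $E \in K$. Thus $K$ lies in the $C'e^{-c'q'}$-neighborhood of $S(\alpha',v)$. As the latter set is a union of at most $q'$ intervals, $\Leb(K \setminus S(\alpha',v)) \le 2C'q'e^{-c'q'} \to 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.rough}}

We alternate changes of the frequency with reparameterizations of the circle that commute with the current rotation, in the manner of Anosov and Katok \cite{AK}. A reparameterization keeps all the periodic operators of the family but changes their weights in the density of states.

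\begin{proof}[Proof of Theorem~\ref{t.rough}.]
Put $\ell_k = 20 \cdot 3^k$. We construct successive neighbors $\alpha_k = p_k/q_k$, functions $v_k$ with $\Lip(v_k) \le \ell_k$, and open sets $V_k$ with $\Leb(V_k) \le 3/q_k$, such that
\begin{gather}
S_-(\alpha_k,v_k) = \emptyset, \qquad \Leb(X(\alpha_k,v_k)) > 1, \label{e.ind1} \\
\nu_{\alpha_k,v_k}(V_{j+1} \cup \dots \cup V_k) > 1 - 2^{j-k} \quad \text{for } 0 \le j < k. \label{e.ind2}
\end{gather}
Start with $\alpha_0 = 0/1$ and $v_0(\theta) = 3\cos 2\pi\theta$. The spectra are the intervals $v_0(\theta) + [-2,2]$. They have no common point, and $X(\alpha_0,v_0) = (-1,1)$.

Suppose that step $k$ is complete, and let $\alpha_{k+1}$ be a neighbor of $\alpha_k$ with a large denominator $q = q_{k+1}$. Write $H_\theta$ for the operators defined by $(\alpha_{k+1}, v_k)$, and put $F = \sigma(H_{1/q})$. By Lemmas~\ref{l.thin} and \ref{l.persist} we may assume that
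$$
\Leb(F) < q^{-2}, \qquad \Leb(X(\alpha_{k+1}, v_k)) > 1.
$$
By semicontinuity we may also assume that $\nu_{\alpha_{k+1}, v_k}$ satisfies the inequalities \eqref{e.ind2}.

Define a continuous nondecreasing map $h$ by
$$
h(\theta) = \min\{3\theta, \tfrac1q\} \ \text{ for } 0 \le \theta \le \tfrac1q, \qquad h(\theta + \tfrac1q) = h(\theta) + \tfrac1q.
$$
Let $g$ be the $\frac1q$-periodic function that vanishes on $[0, \frac2{3q}]$ and is a symmetric tent of height $q^{-2}$ on $[\frac2{3q}, \frac1q]$. Set $v_{k+1} = v_k \circ h + g$. Then $\Lip(v_{k+1}) \le \ell_{k+1}$, and
\begin{equation}\label{e.steps}
\|v_{k+1} - v_k\|_\infty \le \frac{2\ell_k}{q_{k+1}}, \qquad \Var(v_{k+1}) \le \Var(v_k) + \frac2{q_{k+1}}.
\end{equation}
The operator defined by $(\alpha_{k+1}, v_{k+1})$ at the phase $\theta$ is $H_{h(\theta)} + g(\theta)$.

As $\theta$ runs through the first thirds of the intervals $[\frac jq, \frac{j+1}q]$, we recover all the operators $H_\theta$. Hence $X(\alpha_{k+1}, v_{k+1}) \supset X(\alpha_{k+1}, v_k)$. For the other phases, the spectra are the sets $F + t$ with $0 \le t \le q^{-2}$. These have no common point because $\Leb(F) < q^{-2}$. This proves \eqref{e.ind1} for $k+1$. The same division of the phases shows that
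$$
\nu_{\alpha_{k+1}, v_{k+1}} = \tfrac13 \nu_{\alpha_{k+1}, v_k} + \tfrac23 \tau,
$$
where $\tau$ is a probability measure on $F + [0, q^{-2}]$. Since $F$ consists of $q$ bands, this set has measure at most $2/q$. Let $V_{k+1}$ be an open set of measure at most $3/q$ that contains it. Then \eqref{e.ind2} holds for $k+1$.

At each step $q_{k+1}$ may be taken as large as we wish. We require that $q_{k+1} \ge 6q_k$ and that $\omega(t) \ge 9\ell_{k+1}t$ for $t \le 1/q_{k+1}$. By \eqref{e.steps}, the pairs $(\alpha_k, v_k)$ converge to a pair $(\alpha, v)$ with $\alpha$ irrational, $v$ continuous and of bounded variation, and $\|v - v_k\|_\infty \le 4\ell_k/q_{k+1}$. If $k \ge 1$ and $t = |x-y| \in [1/q_{k+1}, 1/q_k]$, then
$$
|v(x) - v(y)| \le \ell_k t + \frac{8\ell_k}{q_{k+1}} \le 9\ell_k t \le \omega(t).
$$
The spectrum $\Sigma$ is the Hausdorff limit of the sets $S(\alpha_k, v_k)$. So every neighborhood of $\Sigma$ has measure greater than one, and $\Leb(\Sigma) \ge 1$.

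Finally, for each $k$ the inequalities \eqref{e.ind2} remain true on a closed ball around $(\alpha_k, v_k)$. We make the later steps so small that $(\alpha, v)$ lies in all these balls. Letting $k \to \infty$, we find that $\nu(\bigcup_{i > j} V_i) = 1$ for every $j$. Since $\sum_{i > j} \Leb(V_i) \to 0$ as $j \to \infty$, the measure $\nu$ is singular.
\end{proof}

\section{The Square Almost Mathieu Operator}\label{s.amo}

\subsection{Long and Short Bands}

From now on $v(\theta) = 2\cos 2\pi\theta$, and we write $S(\alpha)$, $S_-(\alpha)$ and $\nu_\alpha$. For $\alpha = p/q$, Chambers' formula (see \cite{AMS}) states that
$$
\tr M_q(\theta) = D_\alpha(E) - 2\cos 2\pi q\theta,
$$
where $D_\alpha$ is a polynomial of degree $q$. Consequently,
\begin{equation}\label{e.chambers}
S(\alpha) = \{|D_\alpha| \le 4\} = \sigma(H_{\alpha,0}) \cup \sigma(H_{\alpha,1/(2q)}), \qquad S_-(\alpha) = \{D_\alpha = 0\}.
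\end{equation}
The set $S(\alpha)$ is a union of $q$ intervals, each of which is mapped by $D_\alpha$ onto $[-4,4]$. Last \cite{L} proved that
\begin{equation}\label{e.last}
\Leb(S(p/q)) \le \frac{8e}{q}.
\end{equation}

When we pass to a neighbor, most of the density of states moves to exponentially short intervals, but much longer intervals survive near the zeros of $D_\alpha$. As in \cite{DG}, the sum will be large because of parts of the spectra to which the density of states gives little weight.

\begin{lemma}\label{l.short}
Let $\alpha = p/q$ and $\eta > 0$. There is $c > 0$ such that for every neighbor $\alpha'$ with $q'$ sufficiently large, some union $Y$ of at most $2q'$ intervals of length at most $e^{-cq'}$ satisfies $\nu_{\alpha'}(Y) > 1 - \eta$.
\end{lemma}

\begin{proof}
The measure $\nu_\alpha$ is an average of absolutely continuous measures. So we can surround the zeros of $D_\alpha$ by $q$ open intervals whose union $O$ satisfies $\nu_\alpha(\overline O) < \eta$. Then $\nu_{\alpha'}(\overline O) < \eta$ for large $q'$. The set $Y = S(\alpha') \setminus O$ consists of at most $q' + q$ intervals. Its measure is exponentially small in $q'$ by \eqref{e.chambers} and Lemma~\ref{l.thin}, applied with $K = [-4,4] \setminus O$.
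\end{proof}

\begin{lemma}\label{l.long}
Let $\alpha = p/q$ and $\rho, \varepsilon > 0$. For every neighbor $\alpha'$ with $q'$ sufficiently large, each zero of $D_\alpha$ is within distance $\rho$ of a point $t$ with
$$
[t - e^{-\varepsilon q'}, t + e^{-\varepsilon q'}] \subset S(\alpha').
$$
\end{lemma}

\begin{proof}
Regard the Lyapunov exponent as a function $L(\alpha, z)$ on $\R \times \C$. As an infimum of continuous functions, it is upper semicontinuous. At a rational frequency $p/q$, it equals $\frac1q$ times the average over $\theta$ of the logarithm of the spectral radius of $M_q(\theta)$.

Let $D_\alpha(E_0) = 0$. At this energy $|\tr M_q(\theta)| \le 2$ for all $\theta$, so $L(\alpha, E_0) = 0$. Hence there is $r \in (0,\rho)$ such that $L(\alpha', z) \le \varepsilon/2$ for $|z - E_0| \le r$ and all large $q'$. The spectral radius of $M_{q'}(\theta)$ at the frequency $\alpha'$ is at least $(|D_{\alpha'}(z)| - 2)/2$. Therefore $|D_{\alpha'}| \le 4e^{\varepsilon q'/2}$ on this disc, and Cauchy's estimate gives
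$$
|D_{\alpha'}'| \le 8r^{-1} e^{\varepsilon q'/2} \quad \text{on } I = [E_0 - r/2, E_0 + r/2].
$$
By \eqref{e.ams}, one of the $q'$ intervals that make up $S(\alpha')$ contains a point within $r/4$ of $E_0$. If this interval is contained in $I$, its length is at least $re^{-\varepsilon q'/2}$. Otherwise its intersection with $I$ has length at least $r/4$. Both numbers exceed $2e^{-\varepsilon q'}$ for large $q'$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.amo}}

For rational numbers $a, b$ and $\rho > 0$, put
$$
W(a,b,\rho) = \{ x + y : [x - \rho, x + \rho] \subset S(a), \ y \in S(b) \} \subset S(a) + S(b).
$$
Call the triple $(a,b,\rho)$ {\it admissible} if $\Leb(S(b)) \le \rho/2$. In that case every point of $S(b)$ is within $\rho/2$ of a zero of $D_b$.

At each step of the construction the two summands exchange their roles. Alternations of this kind are used in \cite{GLW} for abstract Cantor sets and in \cite{Thin} for limit-periodic spectra. Here both frequencies change at once, and the two new denominators are linked so that the convolution concentrates.

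\begin{lemma}\label{l.step}
Let $(a,b,\rho)$ be admissible and let $0 < \eta < 1$. There are neighbors $a'$ of $a$ and $b'$ of $b$ with arbitrarily large denominators, and $\rho' \in (0,\eta)$, such that $(b',a',\rho')$ is admissible and the following hold.
\begin{itemize}
\item[{\rm (a)}] There is a finite set $T$ such that every point of $S(b)$ is within $\rho$ of $T$, and
$$
W(a,b,\rho) \subset S(a) + T \subset W(b',a',\rho').
$$
\item[{\rm (b)}] There are finitely many open intervals $J_i$ with $\sum_i |J_i|^\eta < \eta$ whose union $U$ satisfies $(\nu_{a'} * \nu_{b'})(U) > 1 - 2\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be a constant for which Lemma~\ref{l.short} holds for both $a$ and $b$, and put $\varepsilon = c\eta/4$. Take a neighbor $b'$ of $b$ with a large denominator $s$, and a neighbor $a'$ of $a$ with denominator $Q \in [e^{3\varepsilon s}, 2e^{3\varepsilon s}]$. Set $\rho' = \frac12 e^{-\varepsilon s}$. For large $s$ we have $\rho' < \eta$ and $Q \ge s$, and \eqref{e.ams} and \eqref{e.last} give
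$$
\dist_\mathrm{H}(S(a), S(a')) \le \rho', \qquad \Leb(S(a')) \le \rho'/2.
$$
In particular, $(b',a',\rho')$ is admissible.

By Lemma~\ref{l.long}, each zero of $D_b$ is within $\rho/2$ of a point $t$ with $[t - 2\rho', t + 2\rho'] \subset S(b')$. Let $T$ consist of one such point for each zero. Then every $y \in S(b)$ is within $\rho$ of some $t \in T$. If in addition $[x - \rho, x + \rho] \subset S(a)$, then $x + y - t \in S(a)$. This is the first inclusion in (a). For the second, let $x \in S(a)$ and $t \in T$, and choose $x' \in S(a')$ with $|x - x'| \le \rho'$. Then $x + t = (t + x - x') + x'$, and the closed $\rho'$-neighborhood of $t + x - x'$ lies in $S(b')$.

Let $Y_a$ and $Y_b$ be the sets that Lemma~\ref{l.short} provides for $a'$ and $b'$. Then $(\nu_{a'} * \nu_{b'})(Y_a + Y_b) > 1 - 2\eta$. The set $Y_a + Y_b$ can be covered by $4Qs$ open intervals $J_i$ of length $3e^{-cs}$, and
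$$
\sum_i |J_i|^\eta \le 24 s \, e^{3\varepsilon s - c\eta s} = 24 s \, e^{-\varepsilon s}.
$$
This is less than $\eta$ for large $s$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.amo}.]
Let $a_0$ and $b_0$ be arbitrary rational numbers. The triple $(a_0, b_0, \rho_0)$ with $\rho_0 = 16$ is admissible, since $S(b_0) \subset [-4,4]$. Apply Lemma~\ref{l.step} to $(a_k, b_k, \rho_k)$ with $\eta_k = 2^{-k-1}$. Denote the resulting sets by $T_k$ and $U_k$, and put $(a_{k+1}, b_{k+1}, \rho_{k+1}) = (b', a', \rho')$.

The sequences $a_0, b_1, a_2, \ldots$ and $b_0, a_1, b_2, \ldots$ consist of successive neighbors. If the denominators grow fast enough, they converge to irrational numbers $\alpha$ and $\beta$ as close to $a_0$ and $b_0$ as we wish. The inequality in Lemma~\ref{l.step}(b) is an open condition on the pair of frequencies, so we can also arrange that
\begin{equation}\label{e.conc}
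(\nu_\alpha * \nu_\beta)(U_k) > 1 - 2\eta_k \quad \text{for every } k.
\end{equation}

By \eqref{e.ams}, the sets $Z_k = S(a_k) + S(b_k)$ converge to $Z = \Sigma_\alpha + \Sigma_\beta$ in the Hausdorff metric. Lemma~\ref{l.step}(a) shows that
$$
S(a_k) + T_k \subset W(a_l, b_l, \rho_l) \subset Z_l \quad \text{for all } l > k,
$$
and hence $S(a_k) + T_k \subset Z$. The set $S(a_k) + T_k$ is a finite union of nondegenerate intervals, and every point of $Z_k$ is within $\rho_k$ of it. Since $\rho_k \to 0$, the interior of $Z$ is dense in $Z$.

By \eqref{e.conc} and the Borel--Cantelli lemma, $\nu_\alpha * \nu_\beta$ gives full measure to $\bigcup_m \bigcap_{k \ge m} U_k$. Fix $m$ and $\gamma > 0$. For all large $k$, the intervals that form $U_k$ cover $\bigcap_{j \ge m} U_j$ and satisfy $\sum_i |J_i|^\gamma \le \sum_i |J_i|^{\eta_k} < \eta_k$. So each of these intersections has Hausdorff dimension zero, and so does their union.
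\end{proof}

\end{document}
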